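# Mityagin's problem for separable rearrangement invariant spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a separable rearrangement invariant space $X$ on $[0,1]$ is isomorphic to a rearrangement invariant space on $(0,\infty)$ if and only if either $X=L_1$, or both $X$ and its Köthe dual have the Kruglov property. Sufficiency is a theorem of Astashkin; necessity is new. For example, $L\log^\alpha L$ with $\alpha>0$ has a representation on the half-line exactly when $\alpha\ge1$. We also show that separability cannot be dropped.

## 1. The problem and the results

Scalars are real, "r.i." means rearrangement invariant, and equality of spaces is up to equivalent norms.

In 1970 Mityagin [M, p. 99] asked whether an r.i. space on $[0,1]$ other than $L_p$ can be isomorphic to an r.i. space on $(0,\infty)$. Johnson, Maurey, Schechtman and Tzafriri [JMST] showed that some are and some are not. This left the problem of deciding which ones are.

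For an r.i. space $X$ on $[0,1]$, let $Z_X^2$ be the r.i. space on $(0,\infty)$ with norm equivalent to
$$\|f^*1_{[0,1]}\|_X+\|f^*1_{[1,\infty)}\|_2 .$$
Put $\pi(f)=f_1+\dots+f_\nu$, where the $f_i$ are independent copies of $f$ and $\nu$ is an independent Poisson variable of mean one. The space $X$ has the *Kruglov property* if $f\in X$ implies $\pi(f)\in X$. We write $X'$ for the Köthe dual and $0\le\alpha_X\le\beta_X\le1$ for the Boyd indices. We say that $X$ has a *trivial Boyd index* if $\alpha_X=0$ or $\beta_X=1$.

### Previous results

* If $0<\alpha_X\le\beta_X<1$, then $X\simeq Z_X^2$ [JMST, Theorem 8.6].
* The best sufficient condition is **Astashkin's theorem** [A, Theorem 2.4]: *if $X$ is separable or has the Fatou property, and both $X$ and $X'$ have the Kruglov property, then $X\simeq Z_X^2$.* Huang, Sukochev and Zanin [HSZ] recently proved a noncommutative version.
* The space $L\log^\alpha L$ is not isomorphic to an r.i. space on $(0,\infty)$ when $0<\alpha<1/2$ [JMST, p. 235].
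* Astashkin and Curbera [AC] obtained the same negative conclusion for a class of spaces close to $L_\infty$, using special properties of their disjoint sequences. The class includes the Lorentz spaces $\Lambda_2(\log^{-\alpha}(e/u))$ with $0<\alpha\le1$. They also have a partial result on necessity of the Kruglov property, for embeddings that send disjoint indicators to independent functions.

For the isometric version of the question, see [GH]. To my knowledge, no necessary and sufficient condition for isomorphism was known.

### New results

**Theorem A.** *Let $X$ be a separable r.i. space on $[0,1]$. The following are equivalent.*

1. *$X$ is isomorphic to some r.i. space $Y$ on $(0,\infty)$.*
2. *Either $X=L_1$, or both $X$ and $X'$ have the Kruglov property.*

*If $X\neq L_1$ has a trivial Boyd index, then the only possible space $Y$ in (1) is $Z_X^2$.*

We deduce this from a statement about complemented subspaces. Here $Y[0,1]$ is the restriction of $Y$ to $[0,1]$.

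**Theorem B.** *Let $X$ and $Y$ be separable r.i. spaces on $[0,1]$ and $(0,\infty)$, respectively. Suppose that $Y[0,1]\ne L_1$ has a trivial Boyd index and that $Y$ is isomorphic to a complemented subspace of $X$. Then $Y=Z_X^2$, and both $X$ and $X'$ have the Kruglov property.*

**Corollary C.** *The following spaces are isomorphic to an r.i. space on $(0,\infty)$ exactly in the stated ranges.*

| Space on $[0,1]$ | Range |
|---|---|
| $L\log^\alpha L$, $\alpha>0$ | $\alpha\ge1$ |
| The separable part of $\operatorname{Exp}L^p$, $p>0$ | $p\le1$ |
| $\Lambda_p(\log^{-\alpha}(e/u))$, $1\le p<\infty$, $\alpha>0$ | $\alpha>p$ |

In particular, this closes the gap $1/2\le\alpha<1$ for $L\log^\alpha L$, and extends the negative range for $\Lambda_2$ from $\alpha\le1$ to the sharp $\alpha\le2$. Section 8 shows that Theorem A fails for nonseparable spaces, even if $L_\infty$ is excluded.

### Method

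The starting point is an idea of Astashkin and Maligranda [AM]. To distinguish $L_p+L_\infty$ from $L_p\cap L_\infty$, they average over signs to show that uniform copies of $\ell_\infty^n$ force equi-integrability, and they localize a complemented subspace to a set of finite measure.

In our setting, a trivial Boyd index supplies the copies of $\ell_\infty^n$, in $X$ or in $X'$. Averaging over the symmetries of the dyadic tree then shows that a complemented copy of $X$ can neither concentrate on small sets nor escape to infinity (Section 3). It follows that the images of the bands $Y[n-1,n]$ overlap substantially in $[0,1]$ (Section 5). Random sampling turns this overlap into a compound Poisson variable (Sections 4 and 6).

## 2. Preliminaries

Lebesgue measure is $m$. For an r.i. space $Z$ put $\varphi_Z(s)=\|1_{[0,s]}\|_Z$, normalized by $\varphi_Z(1)=1$. The norm of a random variable is that of a function on $[0,1]$ with the same law. For $f$ on $[0,1]$ and $0<s\le1$, put $\sigma_sf(t)=f(t/s)1_{[0,s]}(t)$.

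We call $Z$ a *Fatou space* if $Z=Z''$ isometrically. Köthe duals are Fatou spaces. We use the following standard facts about Fatou r.i. spaces; see [KPS, Chapter II] and [LT, §§2.a, 2.b].

* **(P1)** Conditional expectations are contractions. In particular, the norm of a function constant on the sets of a finite partition is attained against an element of $Z'$ constant on the same sets.
* **(P2)** If $c\geq 1$ and $m\{|g|>s\}\le c\,m\{|f|>s\}$ for all $s>0$, then $\|g\|_Z\le c\|f\|_Z$. In particular, $\|\sigma_sf\|_Z\ge s\|f\|_Z$.
* **(P3)** If $\xi_n\to\xi$ in distribution, then $\|\xi\|_Z\le\liminf\|\xi_n\|_Z$.

If $Z$ is separable, then $Z^*=Z'$, and $Z$ is isometrically the closure in $Z''$ of the dyadic step functions of bounded support. The spaces $Z$ and $Z''$ then have the same Boyd indices.

Let $E$ be a Fatou r.i. space on $[0,1]$. We have $\alpha_{E'}=1-\beta_E$. Also, $\alpha_E=0$ if and only if $\|\sigma_s\|_{E\to E}=1$ for every $s\in(0,1]$. By (P1) and (P3), this operator norm can be computed on dyadic step functions.

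Call $E$ **extreme** if it has a trivial Boyd index and $E\ne L_1,L_\infty$. In that case $E'$ is also extreme, and $\varphi_E(0+)=\varphi_{E'}(0+)=0$.

An r.i. space $X$ has the Kruglov property if it contains some $L_q$ with $q<\infty$, and in particular if $\alpha_X>0$. The space $\operatorname{Exp}L^p$ has it exactly when $p\le1$. For these facts see [B, AS]. On a product probability space, $\pi$ is a positive linear operator. Hence the Kruglov property implies an estimate $\|\pi(f)\|\le K\|f\|$.

The next fact belongs to the standard theory of this operator. We include a proof.

**Lemma 1.** *If $X$ is separable and $X''$ has the Kruglov property, then so does $X$.*

*Proof.* The variable $\nu_\varepsilon=\pi(1_{[0,\varepsilon]})$ is Poisson with mean $\varepsilon$, and $\|\nu_\varepsilon\|_{X''}\le K\varphi_X(\varepsilon)\to0$. Fix $\varepsilon$. For large $n$ and $j=\lceil n/2\rceil$,
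$$\mathbb P(\nu\ge n)\le 1/n!\le e^{-\varepsilon}\varepsilon^j/j!\le\mathbb P(2\nu_\varepsilon\ge n).$$
So $\nu1_{\{\nu\ge R\}}$ is stochastically dominated by $2\nu_\varepsilon$ for large $R$. Hence $\nu$ belongs to the closure of $L_\infty$ in $X''$, which is $X$. Since $|\pi(f)|\le\|f\|_\infty\nu$, the operator $\pi$ maps $L_\infty$ into $X$. The result follows by density. ∎

### Haar functions and random samples

Let $\mathcal D_k^N$ be the set of dyadic intervals of length $2^{-k}$ in $[0,N]$, and put $\mathcal D_k=\mathcal D_k^1$. The Haar function $h_I$ is $1$ on the left half of $I$, $-1$ on the right half, and $0$ elsewhere. Let $\mathcal S_k=\operatorname{span}\{1_I:I\in\mathcal D_k\}$ and $\mathcal S=\bigcup_k\mathcal S_k$.

For $f\in\mathcal S$ and $N\in\mathbb N$, an **$(f,N)$-sample** is a family of independent symmetric random variables whose moduli are distributed as $|\sigma_{1/N}f|$.

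Take such a sample $(\xi_I)_{I\in\mathcal D_k^N}$. For each nonzero value $x$ of $|f|$, the law of large numbers shows that $m\{|\sum\xi_Ih_I|=x\}\to m\{|f|=x\}$ in probability as $k\to\infty$. By (P2), for a Fatou r.i. space $W$ on an interval containing $[0,N]$,
$$\mathbb P\Big(\Big\|\sum_{I\in\mathcal D_k^N}\xi_Ih_I\Big\|_W\le2\|f\|_W\Big)\longrightarrow1. \tag{1}$$
The norm in (1) never exceeds $\|f\|_\infty\varphi_W(N)$.

### Pairs

In Sections 3–5, $E$ is a Fatou r.i. space on $[0,1]$, and $Z$ is a Fatou r.i. space on $\Omega=[0,1]$ or $(0,\infty)$.

A **$C$-pair from $E$ to $Z$** consists of linear maps $A:\mathcal S\to Z$ and $B:\mathcal S\to Z'$ such that
$$\|Af\|_Z\le C\|f\|_E,\qquad \|Bg\|_{Z'}\le C\|g\|_{E'},\qquad \int_\Omega Af\,Bg=\int_0^1fg.$$
Then $(B,A)$ is a $C$-pair from $E'$ to $Z'$. "By symmetry" will refer to this exchange.

Given a pair, put $u_I=Ah_I$ and $v_I=Bh_I$. With $I$ ranging over $\mathcal D_k$, define
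$$a_k=\max|u_I|,\quad b_k=\max|v_I|,\quad U_k=\Big(\sum u_I^2\Big)^{1/2},\quad V_k=\Big(\sum v_I^2\Big)^{1/2},\quad w_k=\sum u_Iv_I.$$
Note that $\int w_k=1$. Khintchine's $L_1$ inequality, applied pointwise, gives for all scalars $c_I$
$$\Big\|\Big(\sum_{I\in\mathcal D_k} c_I^2u_I^2\Big)^{1/2}\Big\|_Z\le2\,\mathbb E\Big\|\sum\pm c_Iu_I\Big\|_Z\le2C\Big\|\sum c_Ih_I\Big\|_E. \tag{2}$$
In particular,
$$\|a_k\|_Z\le\|U_k\|_Z\le2C,\qquad \|b_k\|_{Z'}\le\|V_k\|_{Z'}\le2C. \tag{3}$$

## 3. A trivial Boyd index forces equi-integrability

The first lemma is related to the Semenov–Uksusov description of Haar multipliers on $L_1$ [SU].

**Lemma 2.** *Let $\alpha_E=0$, and let $\Phi$ be a bilinear form on $\mathcal S\times\mathcal S$ with $|\Phi(f,g)|\le K\|f\|_E\|g\|_{E'}$. Then the sequence $\tau_k=\sum_{I\in\mathcal D_k}\Phi(h_I,h_I)$ converges.*

*Proof.* Fix $n$. Let $\Gamma$ be the finite group of rearrangements of $\mathcal S_n$ generated by the exchanges of the two halves of a dyadic interval $J$ with $|J|>2^{-n}$. Let $\bar\Phi(f,g)$ be the average of $\Phi(\gamma f,\gamma g)$ over $\gamma\in\Gamma$. It satisfies the same bound as $\Phi$.

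The exchange at $J$ changes the sign of $h_J$. It fixes $1$ and every $h_I$ with $I\ne J$ and $|I|\ge|J|$. So $\bar\Phi$ is diagonal in the Haar basis of $\mathcal S_n$. Since $\Gamma$ permutes the Haar functions of each level transitively up to sign, $\bar\Phi(h_I,h_I)=|I|\tau_k$ for $I\in\mathcal D_k$, $k<n$.

Define $\Lambda h_I=\tau_kh_I$ for $I\in\mathcal D_k$. Then $\bar\Phi(f,g)=\int(\Lambda f)g$ whenever $\int f=0$. Since $n$ was arbitrary, (P1) gives
$$\|\Lambda f\|_E\le K\|f\|_E\qquad\Big(f\in\mathcal S,\ \int f=0\Big). \tag{4}$$
In particular $|\tau_k|\le K$.

Fix $r\in\mathbb N$. Since $\alpha_E=0$, there are $p$ and $f\in\mathcal S_p$ with $\|f\|_E=1$ and $\|\sigma_{2^{-2r}}f\|_E\ge1/2$. Let $\rho_k=\sum_{I\in\mathcal D_k}h_I$. For any $p\le k_1<\dots<k_{2r}$, put
$$D_0=[0,1],\qquad D_j=\{\rho_{k_1}=\dots=\rho_{k_j}=1\},\qquad h=\sum_{j=1}^{2r}(-1)^j1_{D_{j-1}}\rho_{k_j}.$$
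The function $h$ takes only the values $0,1,-2$, so $\|fh\|_E\le2$.

Each $f1_{D_{j-1}}\rho_{k_j}$ is a combination of Haar functions of level $k_j$. Hence $\Lambda(fh)=f\sum_j(-1)^j\tau_{k_j}$ on $D_{2r}$. As $f1_{D_{2r}}$ has the same distribution as $\sigma_{2^{-2r}}f$, (4) yields
$$\Big|\sum_{j=1}^{2r}(-1)^j\tau_{k_j}\Big|\le4K.$$
It follows that $r(\limsup\tau_k-\liminf\tau_k)\le4K$ for every $r$. ∎

**Lemma 3.** *Suppose that $E$ has a trivial Boyd index. For every pair from $E$ to $Z$, the sequence $(w_k)$ converges weakly in $L_1(\Omega)$. Consequently, there are $\delta>0$ and a set $\Omega_0$ of finite measure such that*
$$m(D\cap\Omega_0)\le\delta\quad\Longrightarrow\quad\sup_k\int_D|w_k|\le\tfrac14. \tag{5}$$

*Proof.* By symmetry assume $\alpha_E=0$. For $\phi\in L_\infty(\Omega)$, apply Lemma 2 to $\Phi(f,g)=\int\phi\,Af\,Bg$. It shows that $\int\phi w_k$ converges. Since $L_1$ is weakly sequentially complete, $(w_k)$ converges weakly. The Dunford–Pettis criterion gives (5). ∎

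## 4. Two estimates for the images of Haar functions

We first compare $w_k$ with the maximal functions. The idea of passing from square functions to maximal functions when $E\neq L_2$ comes from [JMST].

**Lemma 4.** *Let $E\ne L_2$. There is $L=L(E,C)$ such that every $C$-pair from $E$ to any $Z$ satisfies, for all large $k$,*
$$\int_\Omega(|w_k|-La_kb_k)_+\le\tfrac14.$$

*Proof.* If the norms of $E$ and $E'$ both dominated the $L_2$ norm on $\mathcal S$ up to a constant, duality would give $E=L_2$. By symmetry we may therefore assume that the norm of $E$ does not.

Put $\varepsilon=1/(48C^2)$. Choose $f\in\mathcal S$ with $\|f\|_2=1$ and $\|f\|_E<\varepsilon$, and set $\theta=\varepsilon/\|f\|_\infty^2$. Let $(\xi_I)_{I\in\mathcal D_k}$ be an $(f,1)$-sample.

For a nonzero scalar vector $x=(x_I)$, the variable $Q=\sum\xi_I^2x_I^2$ has mean $\|x\|_2^2$ and variance at most $\|f\|_\infty^4\|x\|_\infty^2\|x\|_2^2$. Since $|\sqrt Q-\|x\|_2|\le|Q-\|x\|_2^2|/\|x\|_2$, we get
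$$\|x\|_2\le\mathbb E\sqrt Q+\|f\|_\infty^2\|x\|_\infty.$$
Apply this pointwise to $x_I=u_I1_{\{|u_I|\le\theta U_k\}}$, and write $\widetilde U_k=(\sum x_I^2)^{1/2}$. Then
$$\widetilde U_k\le\mathbb E\Big(\sum\xi_I^2u_I^2\Big)^{1/2}+\varepsilon U_k.$$
By (1), $\mathbb E\|\sum\xi_Ih_I\|_E\le2\varepsilon$ for large $k$. So (2) and (3) give $\|\widetilde U_k\|_Z\le6C\varepsilon$.

At each point, at most $\theta^{-2}$ indices satisfy $|u_I|>\theta U_k$. Hence
$$|w_k|\le\widetilde U_kV_k+\theta^{-2}a_kb_k,\qquad \int\widetilde U_kV_k\le12C^2\varepsilon=\tfrac14.$$
Take $L=\theta^{-2}$. ∎

The next lemma extracts sums of independent variables from an arbitrary operator.

**Lemma 5 (sampling).** *Let $W$ be a Fatou r.i. space on an interval containing $[0,N]$, with $\varphi_W(0+)=0$. Let $A$ be a linear map from the dyadic step functions on $[0,N]$ into $Z$, with $\|Af\|_Z\le C\|f\|_W$. Let $M\in\mathbb N$, $\eta>0$ and $0<\gamma\le1$. Suppose that, for infinitely many $k$,*
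$$m\big\{t:\ |Ah_I(t)|\ge\eta\text{ for at least }M\text{ intervals }I\in\mathcal D_k^N\big\}\ge\gamma. \tag{6}$$
*Then for every $f\in\mathcal S$ and every $(f,N)$-sample $\xi_1,\dots,\xi_M$,*
$$\eta\,\|\sigma_\gamma(\xi_1+\dots+\xi_M)\|_Z\le4C\|f\|_W.$$

*Proof.* Realize $\zeta=\xi_1+\dots+\xi_M$ as a simple function on $[0,1]$. By (P1), there is a function $\psi$ on its finite set of values such that
$$\|\sigma_\gamma(\psi(\zeta))\|_{Z'}\le1,\qquad \gamma\,\mathbb E[\zeta\psi(\zeta)]=\|\sigma_\gamma\zeta\|_Z.$$

Take $k$ satisfying (6), and write $u_I=Ah_I$. Choose a subset $G$ of the set in (6) with $m(G)=\gamma$. For $t\in G$, let $J(t)$ consist of the first $M$ intervals with $|u_I(t)|\ge\eta$. Take an $(f,N)$-sample $(\xi_I)_{I\in\mathcal D_k^N}$ and define
$$F=\sum_I\xi_Iu_I,\qquad \zeta_t=\sum_{I\in J(t)}\xi_I\operatorname{sgn}u_I(t)\quad(t\in G).$$
Put $\Psi(t)=\psi(\zeta_t)$ on $G$ and $\Psi=0$ elsewhere. Each $\zeta_t$ has the law of $\zeta$. We estimate $\mathbb E\int F\Psi$ from both sides.

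*Lower bound.* Fix $t\in G$. If $I\notin J(t)$, then $\mathbb E[\xi_I\psi(\zeta_t)]=0$ by independence. If $I\in J(t)$, exchangeability gives
$$\mathbb E[\xi_Iu_I(t)\psi(\zeta_t)]=\frac{|u_I(t)|}{M}\,\mathbb E[\zeta\psi(\zeta)].$$
Summing over $I$ and integrating over $G$, we obtain
$$\mathbb E\int F\Psi\ge\eta\|\sigma_\gamma\zeta\|_Z. \tag{7}$$

*Upper bound.* Put $\varepsilon_k=\max_Im\{|u_I|\ge\eta\}$. Then
$$\eta\min(1,\varepsilon_k)\le\max_I\|u_I\|_Z\le C\varphi_W(2^{-k}),$$
so $\varepsilon_k\to0$. The variables $\zeta_t$ and $\zeta_{t'}$ are independent unless $J(t)$ meets $J(t')$. For fixed $t$, the exceptional $t'$ form a set of measure at most $M\varepsilon_k$.

Therefore, for each value $x$ of $\zeta$, the random number $m\{t\in G:\zeta_t=x\}$ has mean $\gamma\mathbb P(\zeta=x)$ and variance at most $\gamma M\varepsilon_k$. With probability tending to one, all these finitely many numbers are at most twice their means. On that event, $\|\Psi\|_{Z'}\le2$ by (P2).

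By (1), also $\|F\|_Z\le2C\|f\|_W$ with probability tending to one. The product $\|F\|_Z\|\Psi\|_{Z'}$ never exceeds $C\|f\|_\infty\varphi_W(N)\max|\psi|$. Thus, along the values of $k$ in (6),
$$\limsup_k\mathbb E\int F\Psi\le4C\|f\|_W.$$
Together with (7), this proves the lemma. ∎

## 5. Complemented copies occupy sets of fixed measure

**Proposition 6.** *Let $E$ be extreme, and consider a $C$-pair from $E$ to $Z$.*

*(a) There is $\eta\in(0,1)$ such that*
$$m\{\min(a_k,b_k)\ge\eta\}\ge\eta\quad\text{for all large }k.$$

*(b) If $Z=E$, then $\eta$ can be chosen to depend only on $E$ and $C$.*

The uniformity in (b) is the essential point. The threshold for $k$ may still depend on the pair.

*Proof.* An extreme space is not $L_2$, so Lemma 4 applies. Since $\int w_k=1$, it gives the following implication for large $k$ and any measurable set $\Omega_k$:
$$\int_{\Omega\setminus\Omega_k}|w_k|\le\tfrac14\quad\Longrightarrow\quad\int_{\Omega_k}a_kb_k\ge\frac1{2L}. \tag{8}$$
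Write $G_k=\{\min(a_k,b_k)\ge\eta\}$. Outside $G_k$ we have $a_kb_k\le\eta(a_k+b_k)$.

(a) Take $\Omega_0$ and $\delta$ from (5). By (3), $K=\sup_k\int_{\Omega_0}(a_k+b_k)$ is finite. Put $\Omega_k=\Omega_0\cap\{a_k+b_k\le K/\delta\}$. Then $m(\Omega_0\setminus\Omega_k)\le\delta$, so (5) and (8) give
$$\frac1{2L}\le\eta K+(K/\delta)^2m(G_k).$$
Any sufficiently small $\eta$ works.

(b) By symmetry assume $\alpha_E=0$. We claim that
$$m\{a_k\ge5C\}\to0.$$
Otherwise these measures are at least some $\gamma>0$ infinitely often. Lemma 5 with $M=N=1$ then gives $5C\|\sigma_\gamma f\|_E\le4C\|f\|_E$ for all $f\in\mathcal S$. This contradicts $\|\sigma_\gamma\|_{E\to E}=1$.

By the claim and (5), we may apply (8) to $\Omega_k=\{a_k<5C\}$ for large $k$. By (3), $\int_0^1(a_k+b_k)\le4C$ and $\int_{G_k}b_k\le2C\varphi_E(m(G_k))$. Hence
$$\frac1{2L}\le4C\eta+10C^2\varphi_E(m(G_k)).$$
Since $\varphi_E(0+)=0$, we can choose $\eta=\eta(E,C)$ with $4C\eta+10C^2\varphi_E(\eta)<1/(2L)$. Then $m(G_k)>\eta$. ∎

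The following consequence is a variant of the uniqueness theorems of [JMST] and Kalton [K].

**Corollary 7.** *If $E$ is extreme and there is a pair from $E$ to $Z$, then the norms of $E$ and $Z$ are equivalent on $\mathcal S$.*

*Proof.* Use Proposition 6(a), and apply Lemma 5 to $A$ and to $B$ with $M=N=1$ and $\gamma=\eta$. By (P2),
$$\eta^2\|f\|_Z\le4C\|f\|_E,\qquad \eta^2\|f\|_{Z'}\le4C\|f\|_{E'}\qquad(f\in\mathcal S).$$
By (P1), the second inequality dualizes to $\eta^2\|f\|_E\le4C\|f\|_Z$. ∎

## 6. Proofs of the theorems

### Proof of Theorem B

Take bounded operators $A:Y\to X$ and $P:X\to Y$ with $PA=\mathrm{Id}$. Put $B=P^*:Y'\to X'$. Then $\int Af\,Bg=\int fg$.

The space $E=Y''[0,1]$ is extreme, and the restrictions of $A,B$ to $\mathcal S$ form a pair from $E$ to $X''$. Corollary 7 and separability give $X=Y[0,1]$. Renorm $X$ so that this equality is isometric. Then $X''=E$ and $X'=E'$. Put $C=\max(\|A\|,\|B\|)$.

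For each $n$, compose $A$ and $B$ with the translation from $[0,1]$ to $[n-1,n]$. This gives a $C$-pair from $E$ to $E$. Denote its maximal functions by $a_{n,k}$ and $b_{n,k}$. By Proposition 6(b), there is a single $\eta>0$ such that, for every $n$,
$$m\{\min(a_{n,k},b_{n,k})\ge\eta\}\ge\eta\qquad(k\ge k_0(n)). \tag{9}$$

**The Kruglov property.** Fix an integer $q\ge2/\eta$. Let $M\in\mathbb N$ and $N=qM$. For $k\ge\max_{n\le N}k_0(n)$, consider the function
$$R=\sum_{n=1}^N1_{\{a_{n,k}\ge\eta\}}$$
on $[0,1]$. By (9),
$$2M\le\eta N\le\int_0^1R\le M+N\,m\{R\ge M\}.$$
Thus $m\{R\ge M\}\ge1/q$, so (6) holds with $\gamma=1/q$.

Let $f\in\mathcal S$, and let $\xi_1,\dots,\xi_N$ be an $(f,N)$-sample. Split its sum into $q$ groups of $M$ terms. Lemma 5 with $W=Y''$, together with (P2), gives
$$\|\xi_1+\dots+\xi_N\|_E\le K\|f\|_E,\qquad K=4Cq^2/\eta. \tag{10}$$
The constant $K$ does not depend on $M$.

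As $M\to\infty$, the characteristic function of this sum satisfies
$$\Big(1+\frac1N\int_0^1(\cos(sf)-1)\Big)^N\longrightarrow\exp\int_0^1(\cos(sf)-1).$$
The limit is the characteristic function of $\pi_1-\pi_2$, where $\pi_1,\pi_2$ are independent copies of $\pi(\sigma_{1/2}f)$. By (10) and (P3), $\|\pi_1-\pi_2\|_E\le K\|f\|_E$.

Conditioning on $\pi_1$ gives $\|\pi_1-\mathbb E\pi_2\|_E\le K\|f\|_E$. Also $|\mathbb E\pi_2|\le\frac12\|f\|_E$. Since $\pi(f)$ has the law of $\pi_1+\pi_2$, we conclude that
$$\|\pi(f)\|_E\le(2K+1)\|f\|_E. \tag{11}$$

For arbitrary $f\in E$, its dyadic conditional expectations $f_k$ converge to $f$ in $L_1$. Hence $\pi(f_k)\to\pi(f)$ in distribution, and (P1) and (P3) extend (11) to $f$. So $E=X''$ has the Kruglov property, and so does $X$ by Lemma 1.

The same argument, with $B$, $b_{n,k}$ and $W=Y'$, proves the Kruglov property of $X'$.

**Identification of $Y$.** Let $y=\sum_{n=1}^Nc_n1_{[n-1,n]}$, and take $k$ large. As in [AM], we combine Minkowski's and Khintchine's inequalities, the latter as in (2) but over $\mathcal D_k^N$. By (9),
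$$\eta^2\|c\|_2\le\Big(\sum_nc_n^2\|a_{n,k}\|_1^2\Big)^{1/2}\le\int_0^1\Big(\sum_nc_n^2a_{n,k}^2\Big)^{1/2}\le2C\|y\|_Y.$$
Likewise $\eta^2\|c\|_2\le2C\|y\|_{Y'}$. By (P1) and duality, $\|y\|_Y\asymp\|c\|_2$, with constants independent of $N$.

For a step function $f$ of bounded support we have, almost everywhere,
$$\sum_{n\ge1}f^*(n)1_{[n-1,n]}\le f^*\le f^*1_{[0,1]}+\sum_{n\ge1}f^*(n)1_{[n,n+1]}.$$
Therefore
$$\|f\|_Y\asymp\|f^*1_{[0,1]}\|_X+\Big(\sum_{n\geq1} f^*(n)^2\Big)^{1/2}\asymp\|f\|_{Z_X^2}.$$
Such functions are dense in both spaces, so $Y=Z_X^2$. ∎

### Proof of Theorem A

The implication (2)⇒(1) follows from Astashkin's theorem and from $L_1[0,1]\simeq L_1(0,\infty)$.

Conversely, let $T:X\to Y$ be an isomorphism, and assume $X\neq L_1$. Then $Y$ is separable. If $0<\alpha_X\le\beta_X<1$, both $X$ and $X'$ have positive lower Boyd index, so both have the Kruglov property.

Otherwise $X''$ is extreme. The maps $T$ and $(T^{-1})^*$, restricted to $\mathcal S$, form a pair from $X''$ to $Y''$. Corollary 7 gives $Y[0,1]=X$. Theorem B now shows that $X$ and $X'$ have the Kruglov property and that $Y=Z_X^2$. ∎

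## 7. Proof of Corollary C

The space $L\log^\alpha L$ contains $L_2$, so it has the Kruglov property. Its Köthe dual $\operatorname{Exp}L^{1/\alpha}$ has the property exactly when $\alpha\ge1$. This gives the first row.

The separable part of $\operatorname{Exp}L^p$ has Köthe dual $L\log^{1/p}L$. For $p\le1$ the separable part has the Kruglov property by Lemma 1. For $p>1$ it does not contain $\nu=\pi(1)$. This gives the second row.

Finally, let $\varphi(u)=\log^{-\alpha}(e/u)$ and $X=\Lambda_p(\varphi)$. This space is separable. Up to equivalence, its norm is given by
$$\|f\|^p=\int_0^1(f^*)^p\,d\varphi=\int_0^\infty\varphi(m\{|f|>s\})\,d(s^p).$$
Since $f^*(u)\le\|f\|\log^{\alpha/p}(e/u)$, we have $X\subset L_2$. Hence $X'\supset L_2$ has the Kruglov property. It remains to decide when $X$ has it.

Let $g_k$ be the $k$th largest of $|f_1|,\dots,|f_\nu|$, with $g_k=0$ if $k>\nu$. Then $\mathbb P(g_k>s)\le m\{|f|>s\}^k/k!$. Also $\varphi(u^k/k!)\le(2/k)^\alpha\varphi(u)$, because $1+\log k!\ge k/2$. Thus $\|g_k\|\le(2/k)^{\alpha/p}\|f\|$. Since $|\pi(f)|\le\sum_kg_k$, the Kruglov property holds when $\alpha>p$.

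For $f=1_{[0,u]}$ we have $\mathbb P(\pi(f)\ge k)\ge u^k/(e\,k!)$. Moreover $\varphi(u^k/(e\,k!))/\varphi(u)\to k^{-\alpha}$ as $u\to0$. Fatou's lemma gives
$$\liminf_{u\to0}\frac{\|\pi(1_{[0,u]})\|^p}{\|1_{[0,u]}\|^p}\ge\sum_{k\ge1}\big(k^p-(k-1)^p\big)k^{-\alpha}.$$
The series diverges when $\alpha\le p$, so the Kruglov property then fails. ∎

## 8. Separability is needed

**Proposition 8.** *There is a nonseparable Fatou r.i. space $X\ne L_\infty$ on $[0,1]$ that fails the Kruglov property and is isomorphic to an r.i. space on $(0,\infty)$.*

We use $\ell_\infty$-sums of finite-dimensional spaces, as Leung [Le] did for weak $L_p$.

*Proof.* Consider the norms on the spaces $\mathbb R^d$ that are invariant under permutations and sign changes and satisfy $\|e_1\|=1$. By compactness in each dimension, there is a sequence $F_j=(\mathbb R^{d_j},\|\cdot\|_j)$ of such spaces in which every such norm is $2$-equivalent to infinitely many terms. Put $V=(\bigoplus F_j)_{\ell_\infty}$.

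Let $c_0=t_0=1$ and $c_j=c_{j-1}/(2d_j)$. Choose $t_j>0$ so small that
$$d_jt_j\le2^{-j}c_jt_{j-1},\qquad c_j\nu^*(t_j)\ge j.$$
For $f$ on $(0,\infty)$, define
$$N_j(f)=c_j\Big\|\Big(t_j^{-1}\int_{(i-1)t_j}^{it_j}f^*\Big)_{i\le d_j}\Big\|_j.$$
Symmetric norms on $\mathbb R^d$ respect submajorization, so $N_j$ is an r.i. Fatou norm. It satisfies
$$c_jt_j^{-1}\int_0^{t_j}f^*\le N_j(f)\le\min\big(c_{j-1}\|f\|_\infty,\ t_j^{-1}\|f\|_1\big). \tag{12}$$
Let $Y$ be the space with norm $\sup_jN_j$, which we do not normalize, and put $X=Y[0,1]$. By (12), $1\in X$ but $\nu\notin X$. So $X$ fails the Kruglov property.

*$V$ is isomorphic to a complemented subspace of $X$.* Choose disjoint sets $H_{j,i}\subset[0,1]$, $i\le d_j$, with $m(H_{j,i})=t_j$. Define
$$Jx=\sum_jc_j^{-1}\sum_ix_{j,i}1_{H_{j,i}}.$$
Suppose $\|x\|_V\le1$, and fix $j$. The blocks before the $j$th have supremum at most $1/c_{j-1}$. The $j$th block has $N_j$-norm at most one. The later blocks have total $L_1$ norm at most $t_j$. By (12), $N_j(Jx)\le3$. The map
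$$f\mapsto\Big(c_jt_j^{-1}\int_{H_{j,i}}f\Big)_{j,i}$$
is a bounded left inverse of $J$. In particular $X$ is nonseparable. It contains unbounded functions, since $c_j\to0$.

*$Y$ is isomorphic to a complemented subspace of $V$.* Let $Y_k=\operatorname{span}\{1_I:I\in\mathcal D_k^k\}\subset Y$, with averaging projection $Q_k$. The map $f\mapsto(Q_kf)$ is a contraction from $Y$ into $(\bigoplus Y_k)_{\ell_\infty}$.

By (12) and $t_j/c_j\to0$, the unit ball of $Y$ is uniformly integrable on every bounded interval. Hence every bounded sequence $(g_k)$ in $Y$ has a limit along a fixed free ultrafilter, weakly in each $L_1[0,n]$. Testing against bounded functions of bounded support shows that this limit has norm at most $\sup_k\|g_k\|_Y$ in $Y=Y''$. Taking this limit is a bounded left inverse of $f\mapsto(Q_kf)$. By the choice of the $F_j$, the space $(\bigoplus Y_k)_{\ell_\infty}$ is isomorphic to a complemented subspace of $V$.

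Thus each of $X$ and $Y$ is isomorphic to a complemented subspace of the other. Both are isomorphic to their squares, by dilation. Pełczyński's decomposition method gives $X\simeq Y$. ∎
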